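\documentclass[11pt]{amsart}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage{amsmath,amssymb}
\usepackage{a4wide}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\dc}{\mathrm{dc}}
\newcommand{\OSD}{\mathrm{OSD}}
\DeclareMathOperator{\Sep}{Sep}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\udens}{\overline{dens}}
\newcommand{\exend}{\hfill$\Diamond$}
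\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Exact orbit separation dimension]{Exact orbit separation dimension for\\[2mm] primitive inflation tilings and substitutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the orbit separation dimension ($\OSD$), also known as amorphic complexity, for every primitive inflation tiling of finite local complexity, self-affine ones included. For pure-point spectrum, it is a sum over a computable flag of subspaces, with one term for each rate at which discrepancies decay, and we obtain the separation numbers up to constant factors. We also determine the $\OSD$ of every primitive substitution subshift. For non-constant length, it can be infinite although the spectrum is pure point.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Amorphic complexity is a conjugacy invariant for dynamical systems of entropy zero. It is due to Fuhrmann, Gr\"oger and J\"ager \cite{FGJ16}, and was extended to group actions in \cite{FGJK23}. Let $G=\RR^d$ or $G=\ZZ$ act on a compact metric space $(\XX,\dd)$. With upper densities taken along centred balls, put
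\[
  D_\delta(x,y)\,=\,\udens\,\{t\in G:\dd(x+t,y+t)\ge\delta\},
\]
and let $\Sep(\XX,\delta,\nu)$ be the largest size of a set in which any two distinct points satisfy $D_\delta(x,y)\ge\nu$. Adopting the name proposed in \cite{BGG}, we call
\begin{equation}\label{eq:osd}
  \OSD(\XX,G)\,=\,\sup_{\delta>0}\,\limsup_{\nu\searrow0}
  \frac{\log\Sep(\XX,\delta,\nu)}{-\log\nu}
\end{equation}
the \emph{orbit separation dimension}. For a minimal system, all separation numbers are finite if and only if the system is uniquely ergodic and has pure-point spectrum with continuous eigenfunctions \cite{FGJK23}. Otherwise, the $\OSD$ is infinite.

For substitutions of constant length, Fuhrmann and Gr\"oger \cite{FG20} showed that pure-point spectrum makes the $\OSD$ finite, and computed it for two letters. Baake, G\"ahler and Gohlke \cite[Thm.~4.13 and Prop.~4.14]{BGG} treated non-periodic self-similar tilings of $\RR^d$ with inflation factor $\lambda$ and pure-point spectrum. They proved
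\begin{equation}\label{eq:bgg}
  \frac{d\log\lambda}{-\lambda_{\mathrm L}^{\min}}\,\le\,\OSD(\XX,\RR^d)\,\le\,
  \frac{d\log\lambda}{-\lambda_{\mathrm L}^{\max}}
  \,=\,\frac{d\log\lambda}{d\log\lambda-\log\lambda_{\dc}}\,,
\end{equation}
where $\lambda_{\mathrm L}^{\min}$ and $\lambda_{\mathrm L}^{\max}$ are the extreme Lyapunov exponents of the inflation, and $\lambda_{\dc}$ is the leading eigenvalue of its action on discrepancies. The bounds agree when this action is primitive. In general, neither needs to be attained, and the case of several exponents was left open. Recently, Gr\"oger and Krawczyk \cite{GK26} proved that the upper bound is the true value for all one-dimensional substitutions of constant length. To our knowledge, no formula was available beyond these cases and direct products.

Here, we settle the general case. The expansion may be any expanding linear map $Q$, periods are allowed, and nothing is assumed about the discrepancies. For a return vector $t$, the density of the region where a tiling differs from its translate by $Q^nt$ either vanishes eventually or decays like $n^{p}\theta^{n}$. Sorting the return vectors by this behaviour gives a flag $E_0\subsetneq E_1\subsetneq\dots\subsetneq E_k=\RR^d$ of $Q$-invariant subspaces, with a pair $(\theta_j,p_j)$ for each step. Theorem~\ref{thm:main} states that, for small $\delta$,
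\[
  \Sep(\XX,\delta,\nu)\,\asymp\,\prod_{j=1}^k
  \Bigl(\frac{\lvert\log\nu\rvert^{p_j}}{\nu}\Bigr)^{s_j},
  \qquad s_j\,=\,\frac{\log\,\lvert\det(Q|_{E_j/E_{j-1}})\rvert}{-\log\theta_j}\,.
\]
Thus $\OSD=s_1+\dots+s_k$, and the power of the logarithm is a second invariant. In particular, the upper bound in \eqref{eq:bgg} is always attained when $d=1$.

It is natural to ask whether the same value is obtained for the subshift of any primitive substitution with pure-point spectrum, where all letters have length $1$. The answer is no. Theorem~\ref{thm:subshift} gives the $\OSD$ of every primitive substitution subshift, and Theorem~\ref{thm:example} exhibits one with pure-point spectrum and infinite $\OSD$.

Our tools include the overlaps of Solomyak \cite{Sol97} and the almost periods of Baake and Moody \cite{BM04}. Discrepancies were sorted by their growth in \cite{BGG,GK26}, and the shape of our formula is familiar from Ledrappier and Young \cite{LY85}. The main step is to show that a short translation which is an approximate period on one large ball is one everywhere. Local periods are propagated in a related way in proofs of Cobham's theorem; compare \cite{Krebs}.

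The paper is structured as follows. Section~\ref{sec:prelim} fixes the setting and states the results we rely on. We construct the flag in Section~\ref{sec:flag} and use it to count separated tilings in Section~\ref{sec:sep}. Subshifts are the topic of Sections~\ref{sec:sub} and~\ref{sec:length}. Examples follow in Section~\ref{sec:ex}, and some open points in Section~\ref{sec:conc}.

\section{Preliminaries}\label{sec:prelim}

We write $A\lesssim B$ for $A\le CB$, where $C$ depends only on the system unless stated otherwise, and $A\asymp B$ if this holds in both directions. Balls $B_r(u)$ are open, $B_r=B_r(0)$, and $|U|$ is the volume of $U\subseteq\RR^d$.

A \emph{tile} is a labelled compact subset of $\RR^d$ that is the closure of its interior. We use finitely many tiles up to translation. Let $Q$ be a linear map whose eigenvalues all have modulus greater than $1$, and put $q=\lvert\det Q\rvert$. An \emph{inflation} $\varrho$ replaces each tile $\tau$ by a patch with support $Q\tau$, subject to $\varrho(\tau+t)=\varrho(\tau)+Qt$. We take $\varrho$ to be primitive. Its \emph{hull} $\XX$ consists of the tilings whose finite patches all occur in some $\varrho^n(\tau)$. As in \cite{BGG}, we assume finite local complexity (FLC); see \cite{LS19} for how pure-point spectrum forces this property.

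The following facts are standard \cite{Sol97,LMS03}. The system $(\XX,\RR^d)$ is strictly ergodic, $\varrho(\XX)=\XX$, and tile boundaries are null sets. All tilings in $\XX$ contain the same patches up to translation. Each of these patches occurs with bounded gaps and with a positive frequency, which is the same for all tilings and all van Hove sequences.

Let $x\sqcap U$ be the set of tiles of $x$ that meet $U$. We need three properties of the usual tiling metric $\dd$, for $\delta<\frac12$. First, $\dd(x,x+v)\le|v|$. Next, $x\sqcap B_{2/\delta}=y\sqcap B_{2/\delta}$ implies $\dd(x,y)<\delta$. Finally, if $\dd(x,y)<\delta$, then $x\sqcap\{0\}=(y+v)\sqcap\{0\}$ for some $|v|<2\delta$.

The \emph{discrepancy set} $\disc(x,y)$ is the union of the tiles of $x$ that are not tiles of $y$. It is the closure of the region not covered by common tiles, hence symmetric in $x$ and $y$, and
\begin{equation}\label{eq:tri}
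  \disc(x,z)\,\subseteq\,\disc(x,y)\cup\disc(y,z).
\end{equation}
Let $D(t)$ be the density of $\disc(x,x+t)$, which does not depend on $x\in\XX$. Let $\varXi$ be the set of \emph{return vectors}, that is, of translations between two tiles of the same type in one tiling. Then $\varXi=-\varXi$, $Q\varXi\subseteq\varXi$, and
\[
  D(t+t')\le D(t)+D(t'),\qquad D(-t)=D(t),\qquad D(Qt)\le D(t).
\]
Moreover, $D(t)<1$ if and only if $t\in\varXi$, and $D(t)=0$ if and only if $t$ is a period. Since $\disc(x,x+t)$ is a union of tiles, we have, for $R\ge1$,
\begin{equation}\label{eq:ball}
  \disc(x,x+t)\text{ meets every ball of radius }R
  \quad\Longrightarrow\quad D(t)\gtrsim R^{-d}.
\end{equation}

Our main input is the next result. The Meyer property is due to Lee and Solomyak \cite{LS08}, and the remainder is \cite[Thm.~4.7]{LMS03}, which goes back to \cite{Sol97}.

\begin{theorem}\label{thm:input}
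The system $(\XX,\RR^d)$ has pure-point spectrum if and only if $\varXi$ is a Meyer set and $D(Q^nt)\to0$ as $n\to\infty$ for all $t\in\varXi$.\qed
\end{theorem}

The Meyer property makes each $m$-fold sum $\varXi_m=\varXi+\dots+\varXi$ uniformly discrete \cite{Moody}. Without pure-point spectrum, the $\OSD$ is infinite. We therefore \emph{assume pure-point spectrum throughout Sections~\ref{sec:flag} and~\ref{sec:sep}}.

\section{The flag}\label{sec:flag}

Two tiles whose interiors intersect form an \emph{overlap} $o$. Its support is their intersection, of volume $|o|$, and we identify overlaps that are translates of each other. An overlap is a \emph{coincidence} if its tiles are equal, and a \emph{discrepancy} otherwise. Let $\cO_m$ be the set of overlaps between $x$ and $x+t$, for $x\in\XX$ and $t\in\varXi_m$. For two given tile types, the possible offsets lie in a bounded part of a translate of $\varXi_{m+2}$. Hence, $\cO_m$ is finite.

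Inflating both tiles of an overlap in $\cO_m$ cuts the expanded support into overlaps from $\cO_m$. Let $M_{\dc}$ be the matrix that counts the discrepancies obtained in this way from each discrepancy, and let $\lambda_{\dc}$ be its spectral radius for $m=1$. To follow discrepancies at the original scale, we use the decreasing sets
\[
  Z_n(x,y)\,=\,Q^{-n}\disc\bigl(\varrho^n(x),\varrho^n(y)\bigr).
\]
The volume $w_n(o)$ of the part of $Z_n(x,y)$ inside an overlap $o$ of $x$ and $y$ depends only on $o$. If $f_t(o)$ is the frequency of $o$ in the pair $(x,x+t)$, we get
\begin{equation}\label{eq:sum}
  D(Q^nt)\,=\sum_{o\in\cO_m}f_t(o)\,w_n(o)\qquad(t\in\varXi_m).
\end{equation}
Here, $f_t(o)>0$ whenever $o$ occurs, and $\sum_of_t(o)|o|=1$. By Theorem~\ref{thm:input} and subadditivity, $w_n(o)\to0$ for all $o\in\cO_m$. In particular,
\begin{equation}\label{eq:eta}
  \sup_{t\in\varXi}D(Q^nt)\,\le\,\eta_n:=\max_{o\in\cO_1}\frac{w_n(o)}{|o|}\,\longrightarrow\,0.
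\end{equation}

For a discrepancy $o$, the number $q^nw_n(o)$ is comparable to the number of paths of length $n$ from $o$ in the graph of $M_{\dc}$. Such a path count either vanishes eventually or is comparable to $(n+1)^p\kappa^n$. Here, $\kappa\ge1$ is the largest spectral radius of an irreducible component that can be reached from $o$, and $p+1$ is the largest number of components with radius $\kappa$ on one path; compare \cite{Roth}. So, either $w_n(o)=0$ for large $n$, or
\[
  w_n(o)\,\asymp\,g(n)=(n+1)^p\theta^n\quad\text{for all }n\ge0,\qquad\theta=\kappa/q<1.
\]
We call $g$ the \emph{rate} of $o$, with $g=0$ in the first case and for coincidences. Rates are totally ordered by their asymptotic size.

Let $\varGamma$ be the group generated by all $Q^{-n}\varXi$ with $n\ge0$. If $t\in\varGamma$, then $D(Q^nt)\to0$, so $Q^nt\in\varXi$ for large $n$. By \eqref{eq:sum}, there is thus a unique rate $g_t$ such that $D(Q^nt)$ is comparable to $g_t(n)$ for large $n$. It is the rate of an element of $\cO_1$. For $t\in\varXi_m$, it is the largest rate of an overlap of $(x,x+t)$.

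\begin{definition}
Let $0=g_0<g_1<\dots<g_k$ be the rates of the elements of $\varGamma$, and write $g_j(n)=(n+1)^{p_j}\theta_j^n$ for $j\ge1$. We put
\[
  \varGamma_j=\{t\in\varGamma:g_t\le g_j\},\qquad
  E_j=\mathrm{span}_{\RR}\,\varGamma_j,\qquad
  q_j=\lvert\det(Q|_{E_j/E_{j-1}})\rvert.
\]
\end{definition}

Each $\varGamma_j$ is a group with $Q\varGamma_j=\varGamma_j$, so $E_j$ is $Q$-invariant. As $\varGamma_j$ contains a lattice of $E_j$ and all its images under $Q^{-n}$, it is \emph{dense} in $E_j$. Further, $E_0$ is spanned by the periods, $E_k=\RR^d$, and $q\theta_k=\lambda_{\dc}$ if $k\ge1$.

It is not yet clear that different groups $\varGamma_j$ span different spaces. To see this, we localise the rates. For $1\le j\le k$, let $S_j(x,y)$ be the closed set of points that have no neighbourhood $U$ with
\[
  |Z_n(x,y)\cap U|\,/\,g_j(n)\,\longrightarrow\,0.
\]
By a covering argument, this quotient tends to $0$ for each compact set $U$ that misses $S_j(x,y)$.

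\begin{lemma}\label{lem:S}
For $x,y,z\in\XX$, the following properties hold.
\begin{enumerate}
\item $S_j(x,y)=S_j(y,x)\subseteq\disc(x,y)$ and $S_j(x,z)\subseteq S_j(x,y)\cup S_j(y,z)$.
\item $S_j(x+t,y+t)=S_j(x,y)+t$ and $S_j(\varrho(x),\varrho(y))=QS_j(x,y)$.
\item For open $U$, the set $S_j(x,y)\cap U$ depends only on $x\sqcap U$ and $y\sqcap U$.
\item For $t\in\varXi$, each point of $S_j(x,x+t)$ lies in an overlap of rate at least $g_j$.
\item For $t\in\varGamma$, the set $S_j(x,x+t)$ is empty if and only if $t\in\varGamma_{j-1}$. It does not change when an element of $\varGamma_{j-1}$ is added to $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Claims (1)--(3) follow from the definition of $Z_n$, from \eqref{eq:tri}, and from $g_j(n+1)\asymp g_j(n)$. The overlaps that contain a given point cover a neighbourhood of it up to a null set, which gives (4). For (5), we may assume $t\in\varXi$ by (2). If $t\in\varGamma_{j-1}$, the set is empty by (4). Otherwise, some overlap has rate at least $g_j$, and its compact support must meet $S_j(x,x+t)$. The last assertion now follows from (1).
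\end{proof}

By (3), whether $S_j(x,x+t)$ misses some ball of a given radius does not depend on $x\in\XX$. Fix a number $r_0$ larger than all tile diameters, and put $r=5r_0$. By FLC and repetitivity, there is an $R\ge1$ such that every ball of radius $R$, in any tiling of $\XX$, contains a translate of each patch $x\sqcap B_{r+1}(u)$.

\begin{lemma}\label{lem:local}
Let $t\in\varGamma$ satisfy $\dist(t,E_{j-1})<r$. If $S_j(x,x+t)$ misses a ball of radius $R$, then $t\in\varGamma_{j-1}$.
\end{lemma}

\begin{proof}
Since $\varGamma_{j-1}$ is dense in $E_{j-1}$, Lemma~\ref{lem:S}(5) allows us to assume $|t|<r$. If $t\notin\varGamma_{j-1}$, there is a point $u\in S_j(x,x+t)$. The patch $x\sqcap B_{r+1}(u)$ determines both $x\sqcap B_1(u)$ and $(x+t)\sqcap B_1(u)$. By Lemma~\ref{lem:S}(3), each copy of this patch in $x$ contains a point of $S_j(x,x+t)$. So does each ball of radius $R$.
\end{proof}

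Choose an interior \emph{reference point} in each tile, consistently with translations. Let $N$ be the number of patches $(x-a)\sqcap B_R$, where $x\in\XX$ and $a$ is a reference point of $x$.

\begin{prop}\label{prop:flag}
One has $\varGamma_j=\varGamma\cap E_j$ for all $j$, so that $E_0\subsetneq E_1\subsetneq\dots\subsetneq E_k$ and $k\le d$. Each $E_j$ is spanned by return vectors of length at most $(3N+2)r_0$.
\end{prop}

\begin{proof}
Let $j<k$ and $t\in\varGamma\cap E_j$. For large $n$, the set $\disc(x,x+Q^nt)$ misses a ball of radius $R$, by \eqref{eq:ball}. Lemma~\ref{lem:local} gives $Q^nt\in\varGamma_j$, hence $t\in\varGamma_j$.

Now let $v\in E_j$ be a unit vector. For $0\le i\le N$, choose a reference point $a_i$ of $x$ within distance $r_0$ of $3r_0iv$. Two of these points, say $a_i$ and $a_{i'}$ with $i>i'$, carry the same patch of radius $R$. Then $t=a_i-a_{i'}$ is a return vector, $\disc(x,x+t)$ misses $B_R(a_i)$, and $\dist(t,E_j)\le2r_0$. Thus $t\in\varGamma_j$, by Lemma~\ref{lem:local} if $j<k$, and trivially if $j=k$. Also, $|t|\le(3N+2)r_0$ and $\langle t,v\rangle\ge r_0$. So, no unit vector of $E_j$ is orthogonal to all return vectors in $E_j$ of at most this length.
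\end{proof}

\begin{remark}
The flag and all rates $g_j$ can therefore be read off from finite data. One runs the overlap algorithm for the finitely many return vectors of length at most $(3N+2)r_0$, and sorts them by rate.\exend
\end{remark}

\section{The separation numbers}\label{sec:sep}

We first show that a vector outside $E_{j-1}$ can only be a good almost period if it is far from $E_{j-1}$. The next lemma takes the place of recognisability.

\begin{lemma}\label{lem:proper}
There is an $R_1\ge R$ with the following property. If $t\in\varGamma$ and $S_j(x,x+t)$ misses a ball of radius $R_1$, then $t\in\varXi+\varGamma_{j-1}$.
\end{lemma}

\begin{proof}
Fix $x$ and $j$. Let $T$ be the set of $t\in\varGamma$ for which $S_j(x,x+t)$ misses some ball $B_{R+r_0}(u)$. For $t\in T$, choose such a ball and reference points $a,b$ of $x$ with $|a-u|<r_0$ and $|b+t-u|<r_0$. Then $v=t-a+b$ satisfies $|v|<2r_0$, and $S_j(x-a,x-b+v)$ misses $B_R$. Label $t$ by the two patches of $x-a$ and $x-b$ in $B_{R+2r_0}$. By FLC, there are finitely many labels.

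Suppose that $t'\in T$, with data $a',b',v'$, has the same label as $t$. Then $a'-a$ and $b'-b$ lie in $\varXi$. By Lemma~\ref{lem:S}(3), the set $S_j(x-a,x-b+v')$ misses $B_R$. By Lemma~\ref{lem:S}(1), so does $S_j(x-b+v,x-b+v')$. The vector
\[
  v'-v\,=\,(t'-t)-(a'-a)+(b'-b)
\]
lies in $\varGamma$ and is shorter than $r$, so it lies in $\varGamma_{j-1}$ by Lemma~\ref{lem:local}. Taking one representative of each label, we obtain a finite set $F\subset\varGamma$ with $T\subseteq F+\varXi_2+\varGamma_{j-1}$.

By \eqref{eq:eta}, there is an $n$ with $D(Q^nt)<\frac13$ for all $t\in F\cup\varXi$. Then $Q^n(F+\varXi_2)\subseteq\varXi$. If $S_j(x,x+t)$ misses a ball of radius $\|Q\|^n(R+r_0)$, then $Q^{-n}t\in T$ by Lemma~\ref{lem:S}(2), and hence $t\in\varXi+\varGamma_{j-1}$. Take for $R_1$ the largest of these radii over all $j$.
\end{proof}

For $j\ge1$ and $t\in\varGamma_j$, put
\[
  \|t\|_j\,=\,\limsup_{n\to\infty}D(Q^nt)/g_j(n).
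\]
This depends only on $t$ modulo $\varGamma_{j-1}$, and $\|Qt\|_j=\theta_j\|t\|_j$. For $t\in\varXi\cap\varGamma_j$, let $F_j(t)$ be the total frequency of the overlaps of rate $g_j$ in $(x,x+t)$. No larger rate occurs there, so \eqref{eq:sum} gives
\begin{equation}\label{eq:norm}
  \|t\|_j\asymp F_j(t)\quad\text{and}\quad
  D(Q^mt)\gtrsim g_j(m)\,\|t\|_j\qquad(t\in\varXi\cap\varGamma_j,\ m\ge0).
\end{equation}

\begin{prop}\label{prop:lower}
Let $j\ge1$ and $n\ge0$. If $t\in\varGamma_j\setminus\varGamma_{j-1}$ lies in $Q^nB_r+E_{j-1}$, then $D(t)\gtrsim g_j(n)$, uniformly in $t$ and $n$.
\end{prop}

\begin{proof}
We begin with the estimate
\begin{equation}\label{eq:normlower}
  \|t\|_j\,\gtrsim\,\theta_j^n.
\end{equation}
By scaling, it suffices to prove it for $n=0$. Let $m\ge0$ be minimal such that $S_j(x,x+Q^mt)$ misses a ball of radius $R_1$. Such an $m$ exists by \eqref{eq:ball}, and $m\ge1$ by Lemma~\ref{lem:local}. Lemma~\ref{lem:proper} gives $t_1\in\varXi\cap\varGamma_j$ with $Q^mt-t_1\in\varGamma_{j-1}$. By the minimality of $m$ and Lemma~\ref{lem:S}(2),(5), the set $S_j(x,x+t_1)=S_j(x,x+Q^mt)$ meets every ball of radius $\|Q\|R_1$. Lemma~\ref{lem:S}(4) yields $F_j(t_1)\gtrsim1$. Thus $\|t\|_j=\theta_j^{-m}\|t_1\|_j\gtrsim1$, which proves \eqref{eq:normlower}.

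It remains to gain the polynomial factor. We may assume $D(t)<1$, so that $t\in\varXi$. Then \eqref{eq:norm} and \eqref{eq:normlower} give $D(t)\gtrsim\theta_j^n$, which settles any bounded range of $n$. So, let $n$ be large, and assume $D(t)\le g_j(n)$, as there is nothing to show otherwise. Fix $\alpha>0$ with $\|Q\|^{-d\alpha}>\theta_j$, and put $m=\lfloor\alpha n\rfloor$. By \eqref{eq:ball}, the set $\disc(x,x+t)$ misses a ball of radius $\|Q\|^mR_1$. Hence, Lemma~\ref{lem:proper} applies to $Q^{-m}t$ and $S_1$, and gives
\[
  t\,=\,Q^mt_0+e\qquad\text{with }t_0\in\varXi\cap\varGamma_j\text{ and }e\in\varGamma_0.
\]
Note that $e\in\varXi_2$. As $\cO_2$ is finite, there is an $n_0$ with $w_{n_0}(o)=0$ for all its elements of rate $0$. Then $Q^{n_0}e$ is a period. Using \eqref{eq:norm} and \eqref{eq:normlower}, we conclude that
\[
  D(t)\,\ge\,D(Q^{n_0}t)\,=\,D(Q^{m+n_0}t_0)\,\gtrsim\,g_j(m)\,\theta_j^{-m}\|t\|_j
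  \,\gtrsim\,(m+1)^{p_j}\theta_j^n\,\gtrsim\,g_j(n).\qedhere
\]
\end{proof}

In the opposite direction, digit expansions provide many almost periods.

\begin{lemma}\label{lem:digits}
Let $j\ge1$ and $n\ge0$. Every $u\in E_j$ can be written as $u=a+b$, with $a\in\varGamma_j$, $D(a)\lesssim g_j(n)$ and $b\in Q^n(B_1\cap E_j)$.
\end{lemma}

\begin{proof}
Put $K=B_1\cap E_j$. As $\varGamma_j$ is dense in $E_j$, there is a finite set $A\subset\varGamma_j$ with $QK\subseteq A+K$. We have $u\in Q^mK$ for some $m>n$. Iterating the inclusion gives $u\in a+Q^nK$, where $a=\sum_{i=n}^{m-1}Q^ia_i$ with $a_i\in A$. Now, $D(a)\lesssim\sum_{i\ge n}g_j(i)\lesssim g_j(n)$.
\end{proof}

Next, we relate $D$ to the quantities $D_\delta$; compare \cite[Sec.~3]{BGG}. Fix $\delta_0\in(0,\frac12)$ such that distinct return vectors are at distance at least $4\delta_0$.

\begin{lemma}\label{lem:compare}
Let $x,y\in\XX$ and $0<\delta<\delta_0$.
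\begin{enumerate}
\item $D_\delta(x,y)\le C_\delta\udens\disc(x,y)$, with $C_\delta$ independent of $x$ and $y$.
\item For each $\varepsilon>0$, there is a $t\in\RR^d$ with $\udens\disc(y,x+t)\le\varepsilon$.
\item If $D_\delta(x,x+t)<1$, there is a $t'\in\varXi$ with $|t-t'|<2\delta$ and $D(t')\le D_\delta(x,x+t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\dd(x+u,y+u)\ge\delta$, then $-u\in\disc(x,y)+B_{2/\delta}$. Thickening a tile multiplies its volume by at most some $C_\delta$, which gives (1).

For (2), write $x=\varrho^n(x')$ and $y=\varrho^n(y')$, and choose $u$ such that $z=x'+u$ and $y'$ share a tile $\tau_0$. For any tile $\tau$ of $y'$, the patch $\{\tau_0,\tau\}$ lies in $z+\xi$ for some $\xi$. Then $\tau_0$ and $\tau_0-\xi$ are tiles of $z$, so $\xi\in\varXi$. Hence, all overlaps of $y'$ and $z$ belong to $\cO_1$, and $\udens\disc(y,x+Q^nu)\le\eta_n$. Now use \eqref{eq:eta}.

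For (3), suppose $\dd(x+u,x+t+u)<\delta$. Then $x$ and $x+t'$ have the same tiles at $-u$, for some $t'$ with $|t-t'|<2\delta$. In particular, $t'\in\varXi$, and $t'$ does not depend on $u$ by the choice of $\delta_0$. So, $-u\notin\disc(x,x+t')$ for all such $u$.
\end{proof}

We can now state and prove the main result.

\begin{theorem}\label{thm:main}
Let $\XX$ be the hull of a primitive inflation with expansion $Q$, with FLC and pure-point spectrum. Put
\[
  s_j=\frac{\log q_j}{-\log\theta_j},\qquad s=\sum_{j=1}^ks_j,\qquad\beta=\sum_{j=1}^kp_js_j.
\]
Then, for each $\delta\in(0,\delta_0)$ and with constants that depend on $\delta$,
\[
  \Sep(\XX,\delta,\nu)\,\asymp\,\nu^{-s}\,\lvert\log\nu\rvert^{\beta}\qquad\text{as }\nu\searrow0.
\]
In particular, $\OSD(\XX,\RR^d)=s$, and the upper limit in \eqref{eq:osd} is a limit for these $\delta$.
\end{theorem}

\begin{proof}
For small $\nu$, let $n_j$ be the largest integer with $g_j(n_j)\ge\nu$. Then $g_j(n_j)\asymp\nu$ and $n_j\asymp\lvert\log\nu\rvert$. Since $q_j=\theta_j^{-s_j}$, we get
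\[
  V(\nu)\,:=\,\prod_{j=1}^kq_j^{n_j}\,\asymp\,\nu^{-s}\lvert\log\nu\rvert^\beta.
\]
It suffices to show $\Sep(\XX,\delta,C\nu)\lesssim V(\nu)\lesssim\Sep(\XX,\delta,c\nu)$ for some constants $c,C>0$.

Let $H_j=E_j\cap E_{j-1}^\perp$, with orthogonal projection $\pi_j$. The map $Q_j=\pi_jQ|_{H_j}$ represents $Q$ on $E_j/E_{j-1}$, so it is expanding, and $\pi_jQ^n=Q_j^n\pi_j$ on $E_j$. The ellipsoid $K_j=Q_j^{n_j}(B_1\cap H_j)$ has volume $\asymp q_j^{n_j}$ in $H_j$, and its inradius tends to infinity as $\nu\searrow0$. Fix $x\in\XX$.

\emph{Upper bound.} Given $t\in\RR^d$, use Lemma~\ref{lem:digits} for $j=k,k-1,\dots,1$ in turn, each time subtracting an element of $\varGamma_j$ that moves the current $H_j$-component into $K_j$. This does not affect the components with larger index. Finally, subtract a period to move the $E_0$-component into a fixed ball $K_0\subseteq E_0$. We obtain $t=a+b$ with $D(a)\lesssim\nu$ and $b\in K=K_0+K_1+\dots+K_k$. The set $K$ has a $\frac\delta4$-dense subset $A$ with $\lesssim V(\nu)$ elements.

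For $y\in\XX$, Lemma~\ref{lem:compare}(2) and \eqref{eq:tri} now give $b\in K$ with $\udens\disc(y,x+b)\lesssim\nu$. Assign to $y$ a point $b'\in A$ with $|b-b'|\le\frac\delta4$. Lemma~\ref{lem:compare}(1), used for $\frac\delta4$, shows that $\dd(y+u,x+b'+u)<\frac\delta2$ for all $u$ outside a set of upper density $\lesssim\nu$. Two tilings with the same $b'$ thus satisfy $D_\delta<C\nu$ for a suitable $C$. Hence, $\Sep(\XX,\delta,C\nu)$ is at most the size of $A$.

\emph{Lower bound.} Let $L_j$ be the lattice generated by an orthonormal basis of $H_j$, and put
\[
  T\,=\,\sum_{j=1}^k\bigl(L_j\cap\tfrac r4K_j\bigr).
\]
For small $\nu$, this set has $\asymp V(\nu)$ elements. Let $t_1,t_2\in T$ be distinct, with $D_\delta(x+t_1,x+t_2)<1$. Lemma~\ref{lem:compare}(3) provides $t'\in\varXi$ with $|t'-(t_2-t_1)|<1$ and $D(t')\le D_\delta(x+t_1,x+t_2)$. Since $\dist(t_2-t_1,E_0)\ge1$, we have $t'\notin\varGamma_0$. So, $t'\in\varGamma_j\setminus\varGamma_{j-1}$ for some $j\ge1$. For small $\nu$, we have $\pi_jt'\in rK_j$, whence $t'\in Q^{n_j}B_r+E_{j-1}$. Proposition~\ref{prop:lower} gives $D(t')\gtrsim g_j(n_j)\ge\nu$. Therefore, the tilings $x+t$ with $t\in T$ are $(\delta,c\nu)$-separated.
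\end{proof}

Conjugacies are uniformly continuous, so they only change the value of $\delta$ in the separation numbers. Thus $\beta$ is an invariant as well. The following two corollaries refine \eqref{eq:bgg}.

\begin{coro}\label{cor:similar}
Let $Q$ be a similarity with factor $\lambda$, and let $\XX$ have no non-zero period. For $0\ne t\in\varXi$, let $\lambda(t)$ be the spectral radius of $M_{\dc}$ on the discrepancies generated by $(x,x+t)$. Then
\[
  \OSD(\XX,\RR^d)\,=\,\min_{t_1,\dots,t_d}\;\sum_{i=1}^d\frac{\log\lambda}{d\log\lambda-\log\lambda(t_i)}\,,
\]
where the minimum runs over all bases of $\RR^d$ that consist of return vectors.
\end{coro}

\begin{proof}
Here, $q_j=\lambda^{\dim E_j-\dim E_{j-1}}$, and $\lambda(t)=\lambda^d\theta_j$ for $t\in E_j\setminus E_{j-1}$. A basis has at most $\dim E_j$ elements in $E_j$, and each summand increases with $\lambda(t_i)$. The minimum is thus attained by a basis adapted to the flag, which exists by Proposition~\ref{prop:flag}, and it equals $s$.
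\end{proof}

\begin{coro}\label{cor:single}
If $\XX$ has no non-zero period, then
\[
  \OSD(\XX,\RR^d)\,\le\,\frac{\log q}{\log q-\log\lambda_{\dc}}\,,
\]
with equality if and only if $\theta_1=\theta_k$. Equality holds whenever $Q$, together with some linear symmetries of $\XX$ that commute with $Q$, leaves no subspace other than $\{0\}$ and $\RR^d$ invariant. In particular, it always holds for $d=1$.
\end{coro}

\begin{proof}
The first claim follows from $q_1\cdots q_k=q$ and $\theta_j\le\theta_k=\lambda_{\dc}/q$. Let $A$ be a linear map that preserves $\XX$ up to a relabelling of the tiles, and commutes with $Q$. Then $A\varGamma=\varGamma$ and $D(Q^nAt)=D(Q^nt)$, so each $E_j$ is $A$-invariant. The hypothesis thus forces $k=1$.
\end{proof}

\section{Substitution subshifts}\label{sec:sub}

Let $\sigma$ be a primitive substitution with an infinite subshift $X$, substitution matrix $M$ and leading eigenvalue $\lambda$. Words that occur in $X$ are called \emph{legal}, and $|w|$ now denotes the length of a word. We put
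\[
  \ell_n(w)=|\sigma^n(w)|\quad\text{and}\quad\ell(w)=\lim_{n\to\infty}\lambda^{-n}\ell_n(w).
\]
Intervals of the lengths $\ell(a)$ turn $\sigma$ into an inflation with factor $\lambda$, whose hull we denote by $\XX_\sigma$. The average of $\ell$ over the letters of $X$ is $1$. The decisive condition turns out to be
\begin{equation}\label{eq:B}
  \sup_{w\text{ legal}}\bigl|\,|w|-\ell(w)\bigr|\,<\,\infty.
\end{equation}
It holds for constant length, and for irreducible Pisot substitutions. Our aim is to show that the $\OSD$ is infinite when \eqref{eq:B} fails.

For this, we may pass to a power of $\sigma$. So, we assume that $\sigma$ has a one-sided fixed point $x=x_0x_1\cdots$, and that no quotient of two distinct non-zero eigenvalues of $M$ is a root of unity. In this section, $D(t)$ is the density of $\{i:x_i\ne x_{i+t}\}$, which is positive for all $t\ge1$. A \emph{return word} is a factor of $x$ that runs from one occurrence of the letter $x_0$ to just before the next one.

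For large $n$, we have $\ell_n(w)=\sum_\mu C_\mu(n)\mu^n$, where $\mu$ runs over the non-zero eigenvalues of $M$ and the $C_\mu$ are polynomials. We say that $\mu$ is \emph{visible} in $w$ if $C_\mu\ne0$. The next observation is of a familiar kind; compare \cite{CS03}.

\begin{lemma}\label{lem:cases}
If \eqref{eq:B} fails, one of the following holds.
\begin{itemize}
\item[(a)] An eigenvalue $\mu$ with $1<|\mu|<\lambda$ is visible in some letter.
\item[(b)] Case \textup{(a)} does not occur, and an eigenvalue of modulus $1$ is visible in some return word.
\end{itemize}
\end{lemma}

\begin{proof}
Otherwise, $|\sigma^n(w)|-\ell(\sigma^n(w))$ decays exponentially for each of the finitely many return words $w$. The image of a return word under $\sigma$ is a concatenation of return words. So, each prefix of $x$ that consists of complete return words has the form $\sigma^n(u_n)\cdots\sigma(u_1)u_0$, where each $u_i$ consists of boundedly many return words. Summing over $i$ shows that $|w|-\ell(w)$ is bounded on prefixes of $x$, hence on all legal words.
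\end{proof}

Case (b) is excluded by an arithmetic argument in the spirit of \cite{Host,FMN}.

\begin{lemma}\label{lem:neutral}
In case \textup{(b)}, $\OSD(X,\ZZ)=\infty$.
\end{lemma}

\begin{proof}
Since $X$ is infinite, it suffices to show that continuous eigenfunctions have only finitely many eigenvalues $\mathrm e^{2\pi\mathrm i\alpha}$. Let $\zeta$ with $|\zeta|=1$ be visible in the return word $w$. The legal word $\sigma^n(wx_0)$ contains two copies of $\sigma^n(x_0)$ at distance $\ell_n(w)$. By uniform continuity of the eigenfunction, there are integers $m_n$ with $\alpha\ell_n(w)-m_n\to0$. For large $n$, they satisfy the recurrence given by the characteristic polynomial of $M$. Hence, $m_n=\sum_\mu P_\mu(n)\mu^n$ with polynomials $P_\mu$, and $P_\mu=\alpha C_\mu$ whenever $|\mu|\ge1$.

Both sequences are integral, so the Galois group permutes the $C_\mu$ and the $P_\mu$ in the same way as the $\mu$. Consequently, all conjugates of $\zeta$ are visible in $w$, we have $\alpha\in\QQ(\zeta)$, and every embedding $\gamma$ of $\QQ(\zeta)$ with $|\gamma(\zeta)|\ge1$ fixes $\alpha$. If $\zeta=\pm1$, then $\alpha\in\QQ$. Otherwise, the conjugates of $\zeta$ come in reciprocal pairs. Only $\lambda$ can lie outside the unit circle, so at most one lies inside. Thus at least two embeddings fix $\alpha$, and at most one does not. As all conjugates of $\alpha$ occur equally often among its images, we again get $\alpha\in\QQ$.

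The denominator $h$ of $\alpha$ now divides $\ell_n(w)$ for all large $n$. Write the characteristic polynomial as $AB$, where $A$ is a power of the minimal polynomial of $\zeta$ and $B(\zeta)\ne0$. Applying the difference operator $B$ to $(\ell_n(w))_n$ gives a non-zero integer sequence that is annihilated by $A$. Since $\zeta$ is a unit, $A(0)=\pm1$, and this recurrence can be run backwards. So, $h$ divides every term of the sequence, which leaves finitely many choices for $h$.
\end{proof}

For case (a), we again pass from local to global periods. Let $e(U,t)$ be the number of positions $i$ such that $i$ and $i+t$ both lie in the word $U$ and carry different letters. The words $\sigma^j(x_i)$ that make up $x=\sigma^j(x)$ are called \emph{$j$-blocks}. Their lengths are $\asymp\lambda^j$.

\begin{lemma}\label{lem:word}
There is a $\kappa>0$ such that $D(t)\le e(U,t)/(\kappa|U|)$ for all legal words $U$ and all $1\le t\le\kappa|U|$.
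\end{lemma}

\begin{proof}
By primitivity, there is a $C$ such that any legal word of length at least $C\lambda^j$ contains $\sigma^j(aa')$ for all legal pairs $aa'$. Take $\kappa\le1/C$, and let $j\ge0$ be maximal with $C\lambda^j\le|U|$. If $\kappa$ is small enough, all $j$-blocks have length at least $\kappa|U|\ge t$. Each of them contains at most $e(U,t)$ positions $i$ with $x_i\ne x_{i+t}$.
\end{proof}

\begin{prop}\label{prop:expanding}
In case \textup{(a)}, there is, for each $\varepsilon>0$, a $c_\varepsilon>0$ such that $D(t)\ge c_\varepsilon t^{-\varepsilon}$ for all $t\ge1$. In particular, $\OSD(X,\ZZ)=\infty$.
\end{prop}

\begin{proof}
We will find a constant $C$ such that, for each large $K$ and all $t\ge t_0(K)$, there is a $t'$ with
\begin{equation}\label{eq:descent}
  1\le t'\le C\lambda^{-K}t\quad\text{and}\quad D(t')\le CD(t).
\end{equation}
If $K$ is chosen with $\lambda^K>C$ and $(\lambda^K/C)^\varepsilon\ge C$, the bound on $D(t)$ follows by induction on $t$. Any $n$ consecutive shifts of a point of $X$ are then $(\delta,c_\varepsilon n^{-\varepsilon})$-separated for a fixed small $\delta$, so the $\OSD$ is at least $1/\varepsilon$.

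As $\mu$ is visible, some finite linear combination $\varphi=\sum_ic_i\ell_i$ is non-zero and satisfies $\varphi(\sigma(w))=\mu\varphi(w)$. A legal word is a concatenation of words $\sigma^j(a)$, with boundedly many for each $j$. Therefore,
\begin{equation}\label{eq:holder}
  |\varphi(w)|\lesssim|w|^\omega\quad\text{for legal }w,\qquad\omega=\log|\mu|/\log\lambda\in(0,1).
\end{equation}
Let $\lambda^n\le t<\lambda^{n+1}$. Shift the first position of the $i$th $j$-block by $t$, and let $i'$ be the index of the $j$-block in which it lands. We call $G_j(i)=x_i\cdots x_{i'-1}$ the \emph{window} at $i$. The position reached inside block $i'$ is $r_j(i)=t-\ell_j(G_j(i))$. If $j=n-K$ with $K$ large, then $|G_j(i)|\asymp\lambda^K$.

\emph{Step 1: the windows vary.} Let $j=n-K$, and let $\Delta$ be the diameter of the set of values $\varphi(G_j(i))$. Starting at any index, we can cut $x$ into successive windows. By \eqref{eq:holder}, the average of $\varphi$ over them tends to $0$. So, $0$ lies in the closed convex hull of the values, and all of them have modulus at most $\Delta$. Choose a letter $a$ with $\varphi(a)\ne0$. An occurrence of $\sigma^{K+K'}(a)$ consists of $\lesssim\lambda^{K'}$ successive windows and a rest of length $\lesssim\lambda^K$. Hence,
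\[
  |\mu|^{K+K'}\,\lesssim\,\lambda^{K'}\Delta+|\mu|^K.
\]
With $K'$ fixed and large enough, this gives $\Delta\gtrsim|\mu|^K$, uniformly in $t$. Note also that $\varphi(G_j(i+1))-\varphi(G_j(i))$ is uniformly bounded.

\emph{Step 2: they vary on sets of definite density.} Let $j\le j_1$, and suppose that the $h$th $j$-block lies in the $i$th $j_1$-block. Then $G_j(h)$ differs from $\sigma^{j_1-j}(G_{j_1}(i))$ by a word of length $\lesssim\lambda^{j_1-j}$ at each end. By \eqref{eq:holder}, there is a constant $C_1$ with
\begin{equation}\label{eq:levels}
  \bigl|\mu^{j-j_1}\varphi(G_j(h))-\varphi(G_{j_1}(i))\bigr|\,\le\,C_1.
\end{equation}
Let $m\asymp\lambda^j$ be the minimal length of a $j$-block, and give the index $h$ the label
\[
  \bigl(x_h,\;x_{h'},\;x_{h'+1},\;\lfloor r_j(h)/(\kappa m)\rfloor\bigr).
\]
The number of labels is bounded by some $N$ that depends only on $\sigma$. By Step~1, we can fix $K_1$ such that, for all large $t$ and $j_1=n-K_1$, the function $\varphi(G_{j_1}(\cdot))$ takes $N+1$ values with mutual distances greater than $2C_1$. The window $G_{j_1}(i)$ is determined by $\lesssim\lambda^{K_1}$ letters of $x$, starting at $x_i$. So, each of these values is taken on a set of indices whose density is bounded below, independently of $t$.

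\emph{Step 3: descent.} Let $K\ge K_1$ and $j=n-K$. For each of the $N+1$ values, consider the $j$-blocks inside the $j_1$-blocks with that value. They cover a set whose density is bounded below, independently of $t$ and $K$. By averaging, one of them has at most $C_2mD(t)$ positions $i$ with $x_i\ne x_{i+t}$, where $C_2$ is independent of $t$ and $K$. Among the $N+1$ blocks found in this way, two have the same label. Let $h$ and $\tilde h$ be their indices, and $G$ and $\tilde G$ their windows.

By \eqref{eq:levels}, $\varphi(G)\ne\varphi(\tilde G)$. Since $\mu^p\varphi=\sum_ic_i\ell_{i+p}$ for all $p\ge0$, the recurrence sequence $\ell_p(G)-\ell_p(\tilde G)$ does not vanish eventually. It is non-degenerate by our choice of the power of $\sigma$, so it has finitely many zeros by the Skolem--Mahler--Lech theorem \cite{EPSW}. For given $K$, only finitely many words can be windows. Hence, $t'=|r_j(h)-r_j(\tilde h)|$ is non-zero once $t\ge t_0(K)$. Equality of the labels gives $t'<\kappa m\lesssim\lambda^{-K}t$.

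The blocks $h$ and $\tilde h$ begin with the same $m$ letters. Shifted by $t$, these are compared with the factors of length $m$ of one and the same word $\sigma^j(x_{h'}x_{h'+1})$ that start at $r_j(h)$ and at $r_j(\tilde h)$. The union $U$ of the two factors is legal, has length $m+t'$, and satisfies $e(U,t')\le2C_2mD(t)$. Lemma~\ref{lem:word} yields $D(t')\le2C_2D(t)/\kappa$, which proves \eqref{eq:descent}.
\end{proof}

\begin{theorem}\label{thm:subshift}
Let $\sigma$ be a primitive substitution with an infinite subshift $X$. If \eqref{eq:B} holds and $\XX_\sigma$ has pure-point spectrum, then
\[
  \OSD(X,\ZZ)\,=\,\frac{\log\lambda}{\log\lambda-\log\lambda_{\dc}}\,,
\]
where $\lambda_{\dc}$ belongs to $\XX_\sigma$. In all other cases, $\OSD(X,\ZZ)=\infty$.
\end{theorem}

\begin{proof}
If \eqref{eq:B} fails, combine Lemmas~\ref{lem:cases} and~\ref{lem:neutral} with Proposition~\ref{prop:expanding}. If it holds, the roof functions $1$ and $\ell$ on $X$ differ by a continuous coboundary, by the Gottschalk--Hedlund theorem. Their suspension flows are then topologically conjugate. The first has the same $\OSD$ as $X$, see \cite{FGJK23} and \cite[Rem.~3.1]{BGG}, and the second is $\XX_\sigma$. Corollary~\ref{cor:single} applies if its spectrum is pure point, and the $\OSD$ is infinite otherwise.
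\end{proof}

For constant length, we have $\ell(w)=|w|$, and we recover the formula of \cite{GK26}.

\section{Changing the tile lengths}\label{sec:length}

One might expect pure-point spectrum of $X$ to imply \eqref{eq:B}. We now show that it does not. Fix an integer $b\ge80$, put $\lambda=b^2$, and consider the constant-length substitution
\[
  \vartheta:\qquad 0\mapsto0^{\lambda-2}\,{+}\,{-},\qquad
  {+}\mapsto0^{\lambda-b}\,{+}^{b},\qquad
  {-}\mapsto0^{\lambda-b}\,{-}^{b}.
\]
The additive \emph{charge} defined by $\chi(0)=0$ and $\chi(\pm)=\pm1$ satisfies $\chi(\vartheta(w))=b\chi(w)$. We give the letter $a$ the length $b+\chi(a)$. To do so, we replace it by a word $W_0(a)$ of this length, using $3b$ distinct new letters in total. The word $W_n(a)=W_0(\vartheta^n(a))$ then has length
\[
  |W_n(a)|\,=\,L_n+\chi(a)\,b^n,\qquad L_n=b^{2n+1}.
\]
Cut $W_1(a)$ into $b+\chi(a)$ pieces that each contain $W_0(0)$, and let $\sigma$ send the $i$th letter of $W_0(a)$ to the $i$th piece. Then $\sigma^n(W_0(a))=W_n(a)$. The substitution $\sigma$ is primitive, because $W_1(0)$ contains all letters.

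\begin{theorem}\label{thm:example}
The subshift $X$ of this substitution has pure-point spectrum and finite separation numbers, but $\OSD(X,\ZZ)=\infty$. In contrast, $\OSD(\XX_\sigma,\RR)=2$.
\end{theorem}

\begin{proof}
We have $\ell(W_n(a))=L_n$ for all $a$, so \eqref{eq:B} fails. In particular, $X$ is infinite, and its $\OSD$ is infinite by Theorem~\ref{thm:subshift}. The hull $\XX_\sigma$ is conjugate to that of $\vartheta$ with tiles of length $b$. There, the discrepancy $\{+,-\}$ produces $b$ copies of itself, while $\{0,\pm\}$ produces $b-2$ copies of itself and one of $\{+,-\}$. So, the spectrum is pure point, $\lambda_{\dc}=b$, and Corollary~\ref{cor:single} gives the value $2$.

It remains to treat the spectrum of $X$. Let $y$ be the one-sided fixed point of $\vartheta$. Then $x=W_n(y_0)W_n(y_1)\cdots$ does not depend on $n$, and we define $D(t)=D(-t)$ from $x$ as in Section~\ref{sec:sub}. The mean charge of $y$ is zero, so the blocks $W_n(y_i)$ have density $1/L_n$ in $x$. The proportion of non-zero letters in $y$ is at most $1/b$.

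View a word as a function on $\ZZ$ that starts at $0$ and is blank elsewhere. Let $H$ be the Hamming distance of such functions, and $T$ the shift. Put
\[
  u_n=\max_{|h|\le b}D(hb^n),\qquad
  v_n=\max_a\frac{H(W_n(a),W_n(0))}{L_n},\qquad
  \gamma_n=u_n+v_n+b^{-n}.
\]
The blocks $W_n(0)$ have density at least $1/(2L_n)$, so $H(W_n(0),T^tW_n(0))\le2L_nD(t)+2|t|$. By the triangle inequality, for all letters $a,a'$ and $|h|\le b$,
\begin{equation}\label{eq:hamming}
  H\bigl(W_n(a),T^{hb^n}W_n(a')\bigr)\,\le\,2L_n\gamma_n.
\end{equation}

Compare $W_{n+1}(a)$ with $W_{n+1}(0)$ block by block. The first $\lambda-b$ blocks of level $n$ coincide. In each of the last $b$ pairs, the blocks are displaced by some $hb^n$ with $|h|\le b$. Thus \eqref{eq:hamming} gives
\begin{equation}\label{eq:v}
  v_{n+1}\,\le\,2\gamma_n/b.
\end{equation}
Next, let $t=gL_n$ with $1\le g\le\lambda$. Under the shift by $t$, the block $W_n(y_i)$ is compared with $W_n(y_{i+g})$, displaced by $b^n\chi(y_i\cdots y_{i+g-1})$. This charge has modulus at most $b$, since any $\lambda$ consecutive letters of $y$ include at most $b$ non-zero ones. Call $i$ \emph{bad} if $i$ or $i+g$ lies in one of the last $b$ residue classes modulo $\lambda$, or if $y_{\lfloor i/\lambda\rfloor}\ne0$. Bad indices have density at most $3/b$. For all other $i$, we have $y_i=y_{i+g}=0$ and the charge vanishes, so the two blocks coincide. By \eqref{eq:hamming}, $D(t)\le6\gamma_n/b$. This covers all $t=hb^m$ with $1\le h\le b$ and $m\in\{2n+1,2n+2\}$, so
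\begin{equation}\label{eq:u}
  \max\{u_{2n+1},u_{2n+2}\}\,\le\,6\gamma_n/b.
\end{equation}

We claim that $\gamma_m\le5(m+1)^{-2}$. This is clear for $m=0$. For $m\ge1$, use \eqref{eq:v} with $m+1\le2m$, and \eqref{eq:u} with $m+1\le3(n+1)$. Induction gives
\[
  (m+1)^2\gamma_m\,\le\,\frac{270}b+\frac{40}b+1\,\le\,5.
\]
Expanding $t$ in base $b$, we now obtain
\[
  D(t)\,\le\,\sum_{m\ge j}u_m\,\le\,5/j\qquad\text{for all }t\in b^j\ZZ,\ j\ge1.
\]
If $f$ is the indicator function of a letter at the origin, then $\|f\circ T^t-f\|_2^2\le D(t)$. So, the orbit of $f$ is totally bounded in $L^2$, and $f$ is measurable with respect to the Kronecker factor. These functions and their shifts generate the Borel $\sigma$-algebra, whence the spectrum is pure point. The eigenfunctions of a primitive substitution are continuous \cite{Host}, so the separation numbers are finite.
\end{proof}

\section{Examples}\label{sec:ex}

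In the block substitutions below, all return vectors are integral, and there is a position at which all supertiles agree. Their spectra are thus pure point, by Theorem~\ref{thm:input}.

\subsection{One-dimensional tilings}

\begin{example}\label{ex:log}
Consider the two substitutions
\[
  a\mapsto aab,\quad b\mapsto bab\qquad\text{and}\qquad
  a\mapsto aac,\quad b\mapsto bac,\quad c\mapsto cbc.
\]
In both, the discrepancy $\{a,b\}$ produces just one copy of itself. In the second, each of $\{a,c\}$ and $\{b,c\}$ produces itself and $\{a,b\}$, hence $n+1$ discrepancies after $n$ steps. The rates are $3^{-n}$ and $(n+1)3^{-n}$, so the separation numbers grow like $\nu^{-1}$ and like $\nu^{-1}\lvert\log\nu\rvert$. Both systems have $\OSD$ equal to $1$, and the invariant $\beta$ tells them apart.\exend
\end{example}

\subsection{Two-dimensional tilings}

\begin{example}\label{ex:block}
Let $Q$ be multiplication by $2$, and take the block inflation
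\[
  a\mapsto\begin{pmatrix}c&c\\a&b\end{pmatrix},\qquad
  b\mapsto\begin{pmatrix}c&c\\a&a\end{pmatrix},\qquad
  c\mapsto\begin{pmatrix}a&a\\a&a\end{pmatrix}.
\]
By induction, each row of a supertile either consists of $c$s or contains none. The return vector $(1,0)$ therefore only creates the discrepancy $\{a,b\}$, which produces one copy of itself and has rate $4^{-n}$. The vector $(0,1)$ creates $\{a,c\}$. Each of $\{a,c\}$ and $\{b,c\}$ produces two copies of $\{a,c\}$ and at most one of $\{a,b\}$, so the rate is $2^{-n}$. Thus $E_1$ is the horizontal axis, and
\[
  \OSD(\XX,\RR^2)\,=\,\frac{\log2}{\log4}+\frac{\log2}{\log2}\,=\,\frac32\,,
\]
while \eqref{eq:bgg} gives the bounds $1$ and $2$. This system is not conjugate to a direct product of two non-periodic one-dimensional inflation systems. Indeed, such a product has $\OSD$ at least $2$, by Corollary~\ref{cor:single} and \cite[Thm.~5.2]{BGG}.\exend
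\end{example}

\begin{example}\label{ex:hat}
The self-similar Hat tiling \cite{BGS} has inflation factor $\phi^2$, with $\phi$ the golden ratio. Two Lyapunov exponents were found for it in \cite[Ex.~7.9]{BGG}, the larger coming from $\lambda_{\dc}=2+\sqrt3$. The value of the $\OSD$ given there rests on an expected conjugacy to another tiling. This is no longer needed. The hull is invariant under rotation by $\pi/3$, so Corollary~\ref{cor:single} applies, and their value of $\lambda_{\dc}$ yields
\[
  \OSD(\XX,\RR^2)\,=\,\frac{4\log\phi}{4\log\phi-\log(2+\sqrt3\,)}\,.
\]
In the same way, only $\lambda_{\dc}$ matters for any non-periodic planar inflation whose hull has a rotational symmetry of order at least $3$ that commutes with $Q$.\exend
\end{example}

\section{Concluding remarks}\label{sec:conc}

The matrix $M_{\dc}$ may have many irreducible components, with different spectral radii. By Proposition~\ref{prop:flag}, at most $d$ rates enter the $\OSD$, namely those that dominate for some return vector. This explains why the smaller exponent of the Hat tiling has no effect, while both exponents of a direct product, as in \cite[Ex.~7.7]{BGG}, do.

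Theorem~\ref{thm:example} shows that a change of tile lengths can preserve pure-point spectrum and still make the $\OSD$ infinite. We do not know which substitutions that violate \eqref{eq:B} have pure-point spectrum, nor how fast their separation numbers grow. We have also not proved an analogue of Theorem~\ref{thm:subshift} for shape changes in higher dimensions. Finally, our arguments take place in physical space, and leave open the dimension of window boundaries when the contraction in internal space is not isotropic.

\end{document}
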